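\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Existence of solution to linearly growing BSDEs:\\ the exact condition on the terminal value}
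\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We determine the terminal values for which all scalar BSDEs of a given linear growth have a solution of class (D). For a nonnegative terminal value, the condition is integrability under each Girsanov measure whose drift is bounded by the growth constant. This is strictly weaker than the critical $L\exp(\mu\sqrt{2\log(1+L)})$-integrability, which we show to be the best condition depending only on the law. The same Girsanov integrability gives existence, uniqueness and stability for multidimensional BSDEs whose generator is monotone in $y$ and Lipschitz in $z$.

{\bf AMS Subject Classification}: 60H10

{\bf Key Words} Backward stochastic differential equation, linear growth, necessary and sufficient condition, class (D), multidimensional BSDE.

\section{Introduction}

We are concerned with the backward stochastic differential equation (BSDE)
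\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds-\int_t^T Z_sdW_s,
\end{equation}
whose generator $f$ is continuous in $(y,z)\in\R\times\R^{1\times d}$ and obeys
\begin{equation}\label{growth}
|f(s,y,z)|\le g(s,y,z):=\alpha_s+\beta|y|+\gamma|z|.
\end{equation}
Here $\beta\ge0$ and $\gamma>0$ are constants, and $\alpha\ge 0$ is a predictable process with $\int_0^T\alpha_sds<\infty$ a.s.

The theory for data in $L^p$, $p>1$, is classical \cite{PP90,EPQ97,LSM97,BDHPS03}. Below $L^p$, the known results involve
$$\Psi_\lambda(x)=x\exp\Big(\sqrt{\tfrac2\lambda\log(1+x)}\Big),\qquad \lambda_0=\frac1{\gamma^2T}.$$
For deterministic $\alpha$, Hu and Tang \cite[Theorem 4.1]{HT} solved (\ref{bsde}) when $\Psi_\lambda(|\xi|)\in L^1$ for some $\lambda<\lambda_0$, and they gave a counterexample for $\lambda>\lambda_0$. For the generator $\alpha_s+\beta y+\gamma|z|$ and $\xi\ge0$, they also showed that a nonnegative solution exists exactly when a dual value process has a locally bounded majorant. Buckdahn, Hu and Tang \cite{BHT18} added uniqueness for Lipschitz generators. Fan and Hu \cite{FH19} obtained existence and uniqueness at $\lambda=\lambda_0$; see also O, Kim and Pak \cite{OKP21}. Their condition is the weakest one listed for linear growth in the survey \cite{FHT}. All these results below $L^p$ concern scalar equations.

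Our aim is a condition that is both necessary and sufficient. Let $\A$ be the set of predictable $\R^d$-valued processes $q$ with $|q|\le\gamma$. For $q\in\A$, put
$$M^q_t=\exp\Big(\int_0^tq_s\cdot dW_s-\frac12\int_0^t|q_s|^2ds\Big),\qquad d\Q^q=M^q_T\,d\PP,$$
and write $\E_q$ for the expectation under $\Q^q$. If $\xi\in L^1$, let $N_t=\E[\xi|\F_t]$, and let $\T_N$ be the set of stopping times $\tau\le T$ such that $N$ is bounded on $[0,\tau]$. Our condition is that $\xi\in L^1$ and
\begin{equation}\tag{C}
K:=\sup_{q\in\A,\ \tau\in\T_N}\big|\E_q[N_\tau]\big|+\sup_{q\in\A}\E_q\int_0^T(\alpha_s+\beta|N_s|)ds<\infty.
\end{equation}
We prove in Theorem \ref{main} that {\it (\ref{bsde}) has a solution of class (D) for every $f$ satisfying (\ref{growth}) if and only if {\rm(C)} holds}.

Condition (C) follows from the integrability condition
\begin{equation}\tag{I}
\E_q\Big[|\xi|+\int_0^T\alpha_sds\Big]<\infty\quad\mbox{for each }q\in\A,
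\end{equation}
and the two are equivalent when $\xi\ge0$. Under (I), we also prove existence, uniqueness and stability for $\R^k$-valued BSDEs that are monotone in $y$ and Lipschitz in $z$ (Theorem \ref{multi}). To our knowledge, such systems had been solved only for data in $L^p$ with $p>1$, unless the growth in $z$ is sublinear \cite{BDHPS03}.

\begin{remark}\rm
Take $\alpha=0$. If $\xi$ is a function of $W_T$, then (I) is equivalent to
$$\E\big[|\xi|e^{\gamma|W_T|}\big]<\infty.$$
In general, (I) is implied by $\Psi_{\lambda_0}(|\xi|)\in L^1$, but it forces no moment beyond the first: every integrable law on $[0,\infty)$ is the law of a terminal value satisfying (I). These facts are proved in Section 3. For terminal values of both signs, (C) is strictly weaker than (I), because it allows cancellations (Example \ref{signed}).
\end{remark}

Like \cite{HT}, we use Girsanov measures and the localization of Briand and Hu \cite{BH06}. The main difficulty is that (C) and (I) contain no uniform integrability, which earlier proofs draw from $\Psi_\lambda$. We show that it comes for free, by two different arguments (Proposition \ref{classD} and Theorem \ref{ui}).

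We now fix the notation. The horizon $T>0$ is finite, $W$ is a $d$-dimensional Brownian motion, and $(\F_t)$ is its augmented filtration. Terminal values are $\F_T$-measurable, and generators are predictable for each $(y,z)$. Vectors and matrices carry the Euclidean norm, and $*$ denotes transposition. We write ${\cal S}^2$ for the continuous adapted processes with $\E\sup_t|Y_t|^2<\infty$, and ${\cal M}^2$ for the predictable processes with $\E\int_0^T|Z_t|^2dt<\infty$.

Let $\T$ be the set of stopping times with values in $[0,T]$. A nondecreasing sequence in $\T$ is {\it exhausting} if it is a.s.\ eventually equal to $T$. For $z\in\R^{1\times d}$, set $\kappa(z)=\gamma z^*/|z|$, with $\kappa(0)=0$, so that $z\kappa(z)=\gamma|z|$. For $q\in\A$, the process $W^q=W-\int_0^\cdot q_sds$ is a $\Q^q$-Brownian motion, and
\begin{equation}\label{moments}
\E[(M_T^q)^r]\le e^{r(r-1)\gamma^2T/2},\qquad r\notin(0,1).
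\end{equation}

\begin{definition}\rm
A predictable pair $(Y,Z)$ {\it solves BSDE $(\xi,f)$} if, almost surely, $Y$ is continuous, $\int_0^T(|Z_s|^2+|f(s,Y_s,Z_s)|)ds<\infty$, and (\ref{bsde}) holds for all $t$. The solution is {\it of class (D)} if $\{|Y_\tau|:\tau\in\T\}$ is uniformly integrable under $\PP$. It is {\it of class $(D_\A)$} if this family is uniformly integrable under each $\Q^q$, $q\in\A$.
\end{definition}

Some restriction on solutions is needed for the question to be meaningful: by Dudley's theorem \cite{Du77}, BSDE $(\xi,0)$ is solvable for every $\xi$. The solutions constructed in \cite{HT,FH19} are of class (D).

We use the standard theory of scalar Lipschitz BSDEs \cite{PP90,EPQ97,BDHPS03} without further comment. If $|\xi|+\int_0^T|f(s,0,0)|ds$ is bounded, there is a unique solution in ${\cal S}^2\times{\cal M}^2$, its first component is bounded, and such solutions obey the comparison theorem. A BSDE on $[0,\tau]$ is one whose generator is multiplied by $\one_{[0,\tau]}$.

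Section 2 treats the generators $\pm g$, and Section 3 studies the integrability in (I). General scalar generators are treated in Section 4, and systems in Section 5.

\section{Typical Case}

We begin with the two extreme generators $g$ and $-g$. Set
$$V_t=\esssup_{q\in\A}\E_q\Big[e^{\beta(T-t)}|\xi|+\int_t^Te^{\beta(s-t)}\alpha_sds\,\Big|\,\F_t\Big]\in[0,\infty].$$
The following lemma is a version of the localization in \cite{BH06}.

\begin{lemma}\label{limit}
Let $(\rho_k)_{k\ge k_0}$ be exhausting, with $\int_0^{\rho_k}\alpha_sds\le k$. Let $f_n$ be generators such that $|f_n|\le g$, and $f_n(t,y_n,z_n)\to f(t,y,z)$ whenever $(y_n,z_n)\to(y,z)$. Let $(Y^n,Z^n)\in{\cal S}^2\times{\cal M}^2$. Assume that, for $n\ge k\ge k_0$,
$$dY^n_t=-f_n(t,Y^n_t,Z^n_t)dt+Z^n_tdW_t\quad\mbox{and}\quad |Y^n_t|\le 2k\quad\mbox{on }[0,\rho_k],$$
and that a.s.\ $Y^n_t\to Y_t$ for all $t$. Then there is $Z$ such that $(Y,Z)$ solves BSDE $(Y_T,f)$.
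\end{lemma}

\begin{proof}
Fix $k$ and write $g^n_s=g(s,Y^n_s,Z^n_s)$. By It\^o's formula,
$$\E\int_0^{\rho_k}|Z^n_s|^2ds\le4k^2+4k\,\E\int_0^{\rho_k}g^n_sds,$$
so $(Z^n\one_{[0,\rho_k]})_{n\ge k}$ is bounded in ${\cal M}^2$. Likewise,
$$\E\int_0^{\rho_k}|Z^n_s-Z^m_s|^2ds\le\E|Y^n_{\rho_k}-Y^m_{\rho_k}|^2+2\E\int_0^{\rho_k}|Y^n_s-Y^m_s|(g^n_s+g^m_s)ds.$$
The right side tends to $0$ as $n,m\to\infty$, by dominated convergence and the Cauchy--Schwarz inequality. Hence $Z^n\one_{[0,\rho_k]}$ converges in ${\cal M}^2$. The limits are consistent in $k$ and define $Z$.

Along a subsequence, the convergence holds a.e.\ and is dominated in ${\cal M}^2$. Along a further subsequence, both integrals in the equation converge a.s., uniformly on $[0,\rho_k]$. So $Y$ is continuous and $(Y,Z)$ satisfies the limiting equation on each $[0,\rho_k]$, hence on $[0,T]$.
\end{proof}

\begin{proposition}\label{construct}
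Under {\rm(C)}, BSDE $(\xi,g)$ has a solution $(Y,Z)$ with $N\le Y\le V$.
\end{proposition}

\begin{proof}
For $n>|N_0|$, let
$$\tau_n=T\wedge\inf\Big\{t:|N_t|+\int_0^t\alpha_sds\ge n\Big\}.$$
This sequence is exhausting. Let $(Y^n,Z^n)$ be the bounded solution on $[0,\tau_n]$ with generator $g$ and terminal value $N_{\tau_n}$. Then
$$U^n_t:=Y^n_t-N_{t\wedge\tau_n}=\E\Big[\int_{t\wedge\tau_n}^{\tau_n}g(s,Y^n_s,Z^n_s)ds\,\Big|\,\F_t\Big]$$
is a bounded, continuous, nonnegative supermartingale, which vanishes on $[\tau_n,T]$. Since $Y^{n+1}_{\tau_n}\ge N_{\tau_n}$, comparison on $[0,\tau_n]$ gives $U^{n+1}\ge U^n$.

Take $q=\kappa(Z^n)\one_{[0,\tau_n]}$, and let $u(t)=\E_q[U^n_t]$. Under $\Q^q$ the term $\gamma|Z^n|$ disappears from the equation. Therefore
\begin{align*}
u(t)&=\E_q[N_{\tau_n}]-\E_q[N_{t\wedge\tau_n}]+\E_q\int_{t\wedge\tau_n}^{\tau_n}(\alpha_s+\beta|N_s+U^n_s|)ds\\
&\le2K+\beta\int_t^Tu(s)ds,
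\end{align*}
and Gronwall's lemma yields $U^n_0\le2Ke^{\beta T}$.

Let $U=\sup_nU^n$. The maximal inequality for the supermartingales $U^n$ gives
$$\PP\Big(\sup_tU_t>k\Big)\le2Ke^{\beta T}/k.$$
As $U$ is progressively measurable, $\rho_k=\tau_k\wedge\inf\{t:U_t>k\}$, for $k>|N_0|+U_0$, is an exhausting sequence of stopping times. Each $U^n$ is continuous, so $U^n\le k$ on the closed interval $[0,\rho_k]$. Lemma \ref{limit} now shows that $Y=N+U$ is the first component of a solution with generator $g$. Its terminal value is $\xi$, because $U^n_T=0$ for all $n$.

For the upper bound, keep the above $q$ and put $b=\beta\sgn(Y^n)$. On $\{t\le\tau_n\}$,
$$Y^n_t=\E_q\Big[e^{\int_t^{\tau_n}b_rdr}N_{\tau_n}+\int_t^{\tau_n}e^{\int_t^sb_rdr}\alpha_sds\,\Big|\,\F_t\Big].$$
Since $q$ vanishes after $\tau_n$, we have $|N_{\tau_n}|\le\E_q[|\xi|\,|\F_{\tau_n}]$. Thus $Y^n_t\le V_t$ on $\{t\le\tau_n\}$, and we let $n\to\infty$.
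\end{proof}

\begin{proposition}\label{classD}
The solution constructed in Proposition \ref{construct} is of class (D).
\end{proposition}

\begin{proof}
We keep the notation of the last proof, and write $g_s=g(s,Y_s,Z_s)$.

{\it Step 1: an integrable majorant.} The process $U+\int_0^\cdot g_sds$ is a nonnegative local martingale. Hence $U$ is a supermartingale,
$$\E\int_0^Tg_sds\le U_0,\qquad\mbox{and}\qquad \sup_{\sigma\in\T}\E|Y_\sigma|\le U_0+\E|\xi|.$$
Tanaka's formula reads
$$d|Y_t|=\sgn(Y_t)(Z_tdW_t-g_tdt)+dL_t,$$
where $L$ is the local time of $Y$ at $0$. By localization, $\E[L_T]\le2U_0+\E|\xi|$. As $\gamma|Z_s|\le g_s$, the variable
$$\Gamma=|\xi|+|Y_0|+L_T+\int_0^T\big(g_s+\gamma|Z_s|+\gamma^2|Y_s|\big)ds$$
is integrable.

{\it Step 2: the mass of $U$ where $M^q$ is small.} For $\eps>0$, let $h_\eps(x)=\eps/(\eps+x)$. We claim that
\begin{equation}\label{omega}
\omega(\eps):=\sup_{q\in\A,\ \sigma\in\T}\E[h_\eps(M^q_\sigma)U_\sigma]\longrightarrow0\quad\mbox{as }\eps\to0.
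\end{equation}
On $(0,\infty)$, the function $h_\eps$ is decreasing, $x|h_\eps'(x)|\le h_\eps(x)$, and $\frac12x^2h_\eps''(x)\le h_\eps(x)$. Let $m^q=\min_tM^q_t$. By It\^o's formula, $h_\eps(M^q_t)|Y_t|$ is at most $h_\eps(m^q)(\Gamma-|\xi|)$ plus a local martingale starting from $0$. Localization and Fatou's lemma give
$$\E[h_\eps(M^q_\sigma)|Y_\sigma|]\le\E[h_\eps(m^q)(\Gamma-|\xi|)].$$
Also $\E[h_\eps(M^q_\sigma)|N_\sigma|]\le\E[h_\eps(m^q)|\xi|]$. Since $U\le|Y|+|N|$, we obtain
$$\E[h_\eps(M^q_\sigma)U_\sigma]\le\E[h_\eps(m^q)\Gamma]\le\sqrt\eps\,\E[\Gamma]+\E[\Gamma\one_{\{m^q\le\sqrt\eps\}}].$$
Doob's inequality for the submartingale $1/M^q$ and (\ref{moments}) show that $\PP(m^q\le\sqrt\eps)\le\sqrt\eps\,e^{\gamma^2T}$ for every $q$. This proves (\ref{omega}).

{\it Step 3: convergence of the approximations.} Put $D^n=U-U^n$. Then $0\le D^n\le U$ and $D^n_0\to0$. On $[0,\tau_n]$ we have $D^n=Y-Y^n$ and
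$$g(s,Y_s,Z_s)-g(s,Y^n_s,Z^n_s)=b_sD^n_s+(Z_s-Z^n_s)q_s$$
for some predictable $b$ with $|b|\le\beta$ and some $q\in\A$, both depending on $n$. So $e^{\int_0^tb_sds}M^q_tD^n_t$, stopped at $\tau_n$, is a nonnegative local martingale. It follows that $\E[M^q_\sigma D^n_\sigma]\le e^{\beta T}D^n_0$ for stopping times $\sigma\le\tau_n$. From $1\le h_\eps(x)+x/\eps$ we deduce, for these $\sigma$,
\begin{equation}\label{Dn}
\E[D^n_\sigma]\le\omega(\eps)+\eps^{-1}e^{\beta T}D^n_0.
\end{equation}
On $[\tau_n,T]$, the process $D^n$ coincides with the supermartingale $U$. Hence $\E[D^n_\sigma]\le\E[D^n_{\sigma\wedge\tau_n}]$, and (\ref{Dn}) holds for all $\sigma\in\T$.

Letting $n\to\infty$ and then $\eps\to0$, we find $\sup_{\sigma\in\T}\E|U_\sigma-U^n_\sigma|\to0$. Each $U^n$ is bounded, so $U$ is of class (D), and so is $Y=N+U$.
\end{proof}

\begin{theorem}\label{typical}
BSDE $(\xi,g)$ and BSDE $(\xi,-g)$ both have a solution of class (D) if and only if {\rm(C)} holds. In that case, there are such solutions $(\overline Y,\overline Z)$ and $(\underline Y,\underline Z)$, respectively, with
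$$-V\le\underline Y\le N\le\overline Y\le V.$$
\end{theorem}

\begin{proof}
Assume (C), which is unchanged when $\xi$ is replaced by $-\xi$. The two propositions give $\overline Y$. They also give a solution $(Y,Z)$ of BSDE $(-\xi,g)$, and we take $(\underline Y,\underline Z)=(-Y,-Z)$.

Conversely, let $(\overline Y,\overline Z)$ and $(\underline Y,\underline Z)$ be solutions of class (D). Then $\xi\in L^1$. As $g\ge0$, the processes $\overline Y$ and $-\underline Y$ are supermartingales, so $\underline Y\le N\le\overline Y$. Fix $q\in\A$ and $\tau\in\T_N$. We have
\begin{equation}\label{super}
\overline Y_t+\int_0^t(\alpha_s+\beta|\overline Y_s|)ds=\overline Y_0-\int_0^t(\gamma|\overline Z_s|-\overline Z_sq_s)ds+\int_0^t\overline Z_sdW^q_s.
\end{equation}
This is a local $\Q^q$-supermartingale, and it is bounded below on $[0,\tau]$. The same argument applies to $-\underline Y$. Therefore
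\begin{align*}
\E_q[N_\tau]+\E_q\int_0^\tau(\alpha_s+\beta|\overline Y_s|)ds&\le\overline Y_0,\\
-\E_q[N_\tau]+\E_q\int_0^\tau(\alpha_s+\beta|\underline Y_s|)ds&\le-\underline Y_0.
\end{align*}
In particular $\underline Y_0\le\E_q[N_\tau]\le\overline Y_0$. Adding the two inequalities, and using $|N|\le|\overline Y|+|\underline Y|$, we get
$$\E_q\int_0^\tau(\alpha_s+\beta|N_s|)ds\le\overline Y_0-\underline Y_0.$$
Letting $\tau$ run through an exhausting sequence in $\T_N$ gives (C).
\end{proof}

\begin{remark}\label{positive}\rm
If BSDE $(\xi,g)$ has a nonnegative solution $\overline Y$, of class (D) or not, then (\ref{super}) is a nonnegative $\Q^q$-supermartingale. Hence $\E_q[\xi+\int_0^T\alpha_sds]\le\overline Y_0$ for all $q\in\A$, and (I) holds. This is the argument of \cite[Theorem 2.1]{HT}.
\end{remark}

\begin{example}\label{signed}\rm
Let $d=1$ and $\alpha=0$, and set
$$X=\frac{\exp(W_{T/2}^2/T)}{1+W_{T/2}^2},\qquad\theta=T-\frac{T}{2(1+X)^2},\qquad\xi=X\sgn(W_T-W_\theta).$$
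Then $|\xi|=X$ is integrable, but $\E_q[X]=\infty$ for $q=\gamma$. So (I) fails.

On the other hand, $\theta$ is a stopping time, $N=0$ on $[0,\theta]$, and $|N|\le X$. Thus $\int_0^T|N_s|ds\le X(T-\theta)\le T$. For $q\in\A$ and $\tau\in\T_N$, we have $\E[N_\tau|\F_\theta]=0$, and therefore
\begin{align*}
\big|\E_q[N_\tau|\F_\theta]\big|&=\big|\E[(M^q_T/M^q_\theta-1)N_\tau|\F_\theta]\big|\\
&\le X\big(e^{\gamma^2(T-\theta)}-1\big)^{1/2}\le\gamma\sqrt T\,e^{\gamma^2T/2}.
\end{align*}
So $\xi$ satisfies (C). By Proposition \ref{construct} and Remark \ref{positive}, $|\xi|$ does not. Hence no condition on $|\xi|$ alone can be both necessary and sufficient.
\end{example}

\section{Integrability Condition}

We now examine (I). For an $\F_T$-measurable random variable or vector $X$, set
$$\|X\|=\sup_{q\in\A}\E_q|X|.$$
Let $L^\A$ be the space of those $X$ with $\E_q|X|<\infty$ for each $q\in\A$.

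Our first estimate holds in any dimension $k$, with a constant independent of $k$. It starts from It\^o's formula for $|Y|$, as in \cite{BDHPS03}. The part of $Z$ parallel to $Y$ is removed by a change of measure, and the orthogonal part is absorbed by the second-order term.

\begin{proposition}\label{norm}
Let $Y$ be an $\R^k$-valued It\^o process of class $(D_\A)$, with $dY_t=-F_tdt+Z_tdW_t$. Suppose that
$$\langle Y_t,F_t\rangle\le|Y_t|\,(a_t+b|Y_t|+\gamma|Z_t|),$$
where $b\ge0$ is a constant and $a\ge0$ is predictable, with $\int_0^Ta_sds<\infty$ a.s. Then
$$\sup_{\sigma\in\T}\|Y_\sigma\|\le e^{(b+\gamma^2/2)T}\Big\||Y_T|+\int_0^Ta_sds\Big\|.$$
\end{proposition}

\begin{proof}
Let $c=b+\gamma^2/2$ and $q=\kappa(Y^*Z)\in\A$. For $\eps>0$, put
$$S=(|Y|^2+\eps^2)^{1/2},\qquad v=Y^*Z/S,\qquad r=(|Z|^2-|v|^2)^{1/2}.$$
Then $vq=\gamma|v|$, and
$$\gamma|Z|\le\gamma|v|+\gamma r\le\gamma|v|+\frac{r^2}{2S}+\frac{\gamma^2}2S.$$
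It\^o's formula gives
\begin{align*}
dS_t&=\Big(\frac{r_t^2}{2S_t}-\frac{\langle Y_t,F_t\rangle}{S_t}\Big)dt+v_tdW_t\\
&\ge-(a_t+cS_t+\gamma|v_t|)dt+v_tdW_t=-(a_t+cS_t)dt+v_tdW^q_t.
\end{align*}
So $e^{ct}S_t+\int_0^te^{cs}a_sds$ is a local $\Q^q$-submartingale. We localize, use that $S$ is of class (D) under $\Q^q$, and let $\eps\to0$. This yields
$$|Y_\sigma|\le e^{cT}\,\E_q\Big[|Y_T|+\int_\sigma^Ta_sds\,\Big|\,\F_\sigma\Big],\qquad\sigma\in\T.$$
Finally, for $p\in\A$ we have $\E_p[\E_q[\,\cdot\,|\F_\sigma]]=\E_{p'}[\,\cdot\,]$, where $p'=p\one_{[0,\sigma]}+q\one_{(\sigma,T]}\in\A$. The estimate follows.
\end{proof}

\begin{proposition}\label{square}
For bounded $\F_T$-measurable $X_1,\dots,X_k\ge0$,
$$\Big(\sum_{i=1}^k\|X_i\|^2\Big)^{1/2}\le e^{\gamma^2T/2}\,\Big\|\Big(\sum_{i=1}^kX_i^2\Big)^{1/2}\Big\|.$$
\end{proposition}

\begin{proof}
Let $q^1,\dots,q^k\in\A$. The bounded process $Y^i_t=\E_{q^i}[X_i|\F_t]$ satisfies $dY^i_t=-Z^i_tq^i_tdt+Z^i_tdW_t$ for some $Z^i$. The vector $F=(Z^iq^i)_{i\le k}$ satisfies $|F|\le\gamma|Z|$, where $Z$ has rows $Z^i$. Apply Proposition \ref{norm} to $Y=(Y^i)_{i\le k}$, with $a=0$, $b=0$ and $\sigma=0$. Then take the supremum over $q^1,\dots,q^k$.
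\end{proof}

In the language of Banach lattices, the norm $\|\cdot\|$ is $2$-concave. The passage from (ii) to (iii) below is the usual argument by which concavity gives order continuity; see \cite{LT79}.

\begin{theorem}\label{ui}
For an $\F_T$-measurable $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X\in L^\A$;
\item[(ii)] $\|X\|<\infty$;
\item[(iii)] $\|X\one_{\{|X|\ge n\}}\|\to0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i).

Suppose that (ii) fails, and choose $q^n\in\A$ with $\E_{q^n}|X|\ge2^n$. By (\ref{moments}), the series $M=\sum_{n\ge1}2^{-n}M^{q^n}$ converges in ${\cal S}^2$. Its sum satisfies $M_0=1$ and $dM_t=M_tq_t\cdot dW_t$, where
$$q=M^{-1}\sum_{n\ge1}2^{-n}M^{q^n}q^n\in\A.$$
Hence $M=M^q$ and $\E_q|X|=\sum_n2^{-n}\E_{q^n}|X|=\infty$. So (i) implies (ii).

Suppose that (iii) fails. Then there is $\delta>0$ with $\|X\one_{\{|X|\ge n\}}\|>\delta$ for all $n$. By monotone convergence, we can choose $n_1<n_2<\cdots$ such that $X_i=|X|\one_{\{n_i\le|X|<n_{i+1}\}}$ satisfies $\|X_i\|>\delta$ for every $i$. These variables have disjoint supports, so Proposition \ref{square} gives $\delta\sqrt k\le e^{\gamma^2T/2}\|X\|$ for every $k$. Thus (ii) fails.
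\end{proof}

The next two propositions test membership of $L^\A$ by a single expectation under $\PP$. For $d=1$, the necessity of $\E[|X|e^{\gamma|W_T|}]<\infty$ was noted in \cite[Remark 2.2]{HT}. The upper bound below is related to the density estimates of Qian and Zheng \cite{QZ02} for diffusions with bounded drift.

\begin{proposition}\label{markov}
There is a constant $C=C(d,\gamma,T)$ such that, for $X=\phi(W_T)$ with $\phi$ Borel,
$$C^{-1}\,\E\big[|X|e^{\gamma|W_T|}\big]\le\|X\|\le C\,\E\big[|X|e^{\gamma|W_T|}\big].$$
\end{proposition}

\begin{proof}
The bridge $\pi_s=W_s-\frac sTW_T$ is independent of $W_T$. The process
$$B_t=W_t-\int_0^t\frac{W_T-W_s}{T-s}ds=W_t-\int_0^t\Big(\frac{W_T}T-\frac{\pi_s}{T-s}\Big)ds$$
is a Brownian motion in the filtration enlarged by $W_T$ (see \cite{Je80}). For $q\in\A$,
$$\log M^q_T=\int_0^Tq_s\cdot dB_s-\frac12\int_0^T|q_s|^2ds+\frac1T\int_0^Tq_s\cdot W_T\,ds-\int_0^T\frac{q_s\cdot\pi_s}{T-s}ds.$$
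Let $J=\int_0^T|\pi_s|(T-s)^{-1}ds$. The Gaussian vector $\pi_s/\sqrt{T-s}$ has covariance at most the identity. By Jensen's inequality for the finite measure $(T-s)^{-1/2}ds$, the variable $J$ therefore has all exponential moments. The Cauchy--Schwarz inequality gives
$$\E[M^q_T|W_T]\le e^{\gamma|W_T|}\,e^{\gamma^2T}\,\big(\E[e^{2\gamma J}]\big)^{1/2},$$
which proves the upper bound.

For the lower bound, take $q_s=\kappa(W_s^*)$. Then
$$q_s\cdot W_T=\frac Ts\,q_s\cdot(W_s-\pi_s)\ge\frac{\gamma T}s(|W_s|-|\pi_s|)\ge\gamma|W_T|-\frac{2\gamma T}s|\pi_s|.$$
Since $\E|\pi_s|\le\sqrt{d\,s}$, it follows that
$$\E[\log M^q_T|W_T]\ge\gamma|W_T|-\frac{\gamma^2T}2-4\gamma\sqrt{d\,T}-\gamma\E[J].$$
By Jensen's inequality, $\E[M^q_T|W_T]\ge C^{-1}e^{\gamma|W_T|}$.
\end{proof}

For a general $X$, the role of $|W_T|$ is played by the length of a drift. The resulting test is sharp except at the endpoint $\mu=\gamma$, which it does not decide.

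\begin{proposition}\label{length}
Let $X\in L^1$ and $H_t=\E[1+|X|\,|\F_t]$. Write $dH_t=H_tu_t\cdot dW_t$, and set $\ell=\int_0^T|u_t|dt$. If $\E[H_Te^{\mu\ell}]<\infty$ for some $\mu>\gamma$, then $X\in L^\A$. If $X\in L^\A$, then $\E[H_Te^{\mu\ell}]<\infty$ for all $\mu\in(0,\gamma)$.
\end{proposition}

\begin{proof}
Let $\widetilde\E$ be the expectation under the probability with density $H_T/H_0$. Under this probability, $B=W-\int_0^\cdot u_tdt$ is a Brownian motion. For $q\in\A$,
$$M^q_T=R^q\exp\Big(\int_0^Tq_t\cdot u_tdt\Big),\qquad R^q=\exp\Big(\int_0^Tq_t\cdot dB_t-\frac12\int_0^T|q_t|^2dt\Big),$$
and every real power of $R^q$ has finite $\widetilde\E$-expectation. Moreover, $\E_q[1+|X|]=H_0\widetilde\E[M^q_T]$.

The first assertion follows from $M^q_T\le R^qe^{\gamma\ell}$ and H\"older's inequality with exponent $\mu/\gamma$. For the second, take $q=\kappa(u^*)$. Then $e^{\mu\ell}=(M^q_T)^{\mu/\gamma}(R^q)^{-\mu/\gamma}$, and we apply H\"older's inequality with exponent $\gamma/\mu$.
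\end{proof}

We can now say exactly what the law of $X$ reveals. We use the following case of \cite[Theorem 2.1]{FH19}: if $\Psi_{\lambda_0}(|X|)\in L^1$, then BSDE $(X,\gamma|z|)$ has a solution of class (D).

\begin{theorem}\label{law}
Let $\nu$ be a probability measure on $[0,\infty)$.
\begin{itemize}
\item[(i)] Every $\F_T$-measurable $X$ with law $\nu$ lies in $L^\A$ if and only if $\int\Psi_{\lambda_0}d\nu<\infty$.
\item[(ii)] Some $\F_T$-measurable $X$ with law $\nu$ lies in $L^\A$ if and only if $\int x\,\nu(dx)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $X\ge0$ and $\Psi_{\lambda_0}(X)\in L^1$. The solution just quoted is a supermartingale, hence nonnegative. Remark \ref{positive} gives $X\in L^\A$.

Conversely, let $\zeta=W^1_T/\sqrt T$, where $W^1$ is the first coordinate of $W$. Choose a nondecreasing $G$ such that $X=G(\zeta)$ has law $\nu$, and assume that $X\in L^\A$. The constant drifts $0$ and $(\gamma,0,\dots,0)^*$ show that $G(\zeta)$ and $G(\zeta)e^{\gamma\sqrt T\zeta}$ are integrable. For $x\ge0$,
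$$\E[X]\ge G(x)\,\PP(x\le\zeta\le x+1)\ge G(x)(2\pi)^{-1/2}e^{-(x+1)^2/2}.$$
Hence $\sqrt{2\log(1+G(x))}\le x+C$ for a constant $C$, and so
$$\Psi_{\lambda_0}(G(x))\le G(x)e^{\gamma\sqrt T(x+C)},\qquad x\ge0.$$
As $G$ is bounded on $(-\infty,0]$, we conclude that $\Psi_{\lambda_0}(X)\in L^1$.

(ii) Necessity follows from $0\in\A$. For sufficiency, choose a nonincreasing $G$ on $(0,\infty)$ such that $X=G(|W_T|)$ has law $\nu$. Then
$$\E[Xe^{\gamma|W_T|}]\le e^\gamma\E[X]+G(1)\E[e^{\gamma|W_T|}]<\infty,$$
and Proposition \ref{markov} applies.
\end{proof}

\section{General Case}

We return to an arbitrary generator satisfying (\ref{growth}). A solution will be trapped between the two solutions of Theorem \ref{typical}. This is a domination argument of the kind developed by Bahlali \cite{Ba19}; we give a direct proof, using the approximation of Lepeltier and San Mart\'\i n \cite{LSM97}.

\begin{theorem}\label{main}
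For a real terminal value $\xi$, the following are equivalent:
\begin{itemize}
\item[(i)] for every generator $f$ that is continuous in $(y,z)$ and satisfies (\ref{growth}), BSDE $(\xi,f)$ has a solution of class (D);
\item[(ii)] condition {\rm(C)} holds.
\end{itemize}
In that case, the solution can be chosen so that $|Y_t|\le V_t$ a.s.\ for each $t$.
\end{theorem}

\begin{proof}
Taking $f=\pm g$ in (i), we get (ii) from Theorem \ref{typical}.

Assume (C), and let $(\overline Y,\overline Z)$ and $(\underline Y,\underline Z)$ be given by that theorem. For $n>\beta+\gamma+|\overline Y_0|+|\underline Y_0|$, set
$$f_n(t,y,z)=\sup_{y',z'}\big\{f(t,y',z')-n|y-y'|-n|z-z'|\big\},$$
where the supremum may be restricted to rational points. Then $f_n$ is Lipschitz in $(y,z)$, and
$$-g\le f\le f_{n+1}\le f_n\le g.$$
Moreover, $f_n(t,y_n,z_n)\to f(t,y,z)$ whenever $(y_n,z_n)\to(y,z)$; see \cite[Lemma 1]{LSM97}. Define the exhausting sequence
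$$\rho_n=T\wedge\inf\Big\{t:|\overline Y_t|+|\underline Y_t|+\int_0^t\big(\alpha_s+|\overline Z_s|^2+|\underline Z_s|^2\big)ds\ge n\Big\}.$$

Let $(Y^n,Z^n)$ be the bounded solution on $[0,\rho_n]$ with generator $f_n$ and terminal value $\overline Y_{\rho_n}$. By comparison,
$$\underline Y\le Y^n\le\overline Y\quad\mbox{on }[0,\rho_n].$$
In particular, $Y^{n+1}_{\rho_n}\le\overline Y_{\rho_n}=Y^n_{\rho_n}$. A second comparison gives $Y^{n+1}\le Y^n$ on $[0,\rho_n]$. So $Y^n$ converges pointwise to a process $Y$ with $\underline Y\le Y\le\overline Y$. These bounds show that $Y_T=\xi$, that $Y$ is of class (D), and that $|Y|\le V$. Lemma \ref{limit} provides $Z$.
\end{proof}

\begin{corollary}\label{cor}
Condition {\rm(I)} implies {\rm(C)}, and hence the conclusions of Theorem \ref{main}. If $\xi\ge0$, then {\rm(I)} and {\rm(C)} are equivalent, and they hold if and only if BSDE $(\xi,g)$ has a nonnegative solution.
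\end{corollary}

\begin{proof}
Under (I), Theorem \ref{ui} gives $\|\xi\|+\|\int_0^T\alpha_sds\|<\infty$. For $q\in\A$ and $\tau\in\T$, put $p=q\one_{[0,\tau]}$. Then
$$\E_q|N_\tau|\le\E[M^q_\tau|\xi|]=\E_p|\xi|\le\|\xi\|.$$
This bound, also used with deterministic $\tau$, gives (C). If $\xi\ge0$ and (C) holds, Proposition \ref{construct} gives a solution $Y\ge N\ge0$ of BSDE $(\xi,g)$. By Remark \ref{positive}, the existence of a nonnegative solution implies (I).
\end{proof}

\begin{remark}\rm
By Theorem \ref{law}(i), Corollary \ref{cor} covers all the data treated in \cite{HT,FH19}. The pointwise estimate in \cite[Theorem 4.1]{HT} is an upper bound for $V$, so it holds for our solution as well. Theorem \ref{law} also shows that the condition of \cite{FH19} cannot be weakened in terms of the law alone, and that (I) is strictly weaker.
\end{remark}

\section{Multidimensional Case}

Now let $\xi$ and $f$ take values in $\R^k$, with $(y,z)\in\R^k\times\R^{k\times d}$. Comparison is no longer available, and Theorem \ref{ui} takes its place. We assume that
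\begin{itemize}
\item[(A1)] $f$ is continuous in $y$, and $\langle y-y',f(t,y,z)-f(t,y',z)\rangle\le\beta|y-y'|^2$;
\item[(A2)] $|f(t,y,z)-f(t,y,z')|\le\gamma|z-z'|$;
\item[(A3)] for each $r>0$, the process $\varphi_r(t)=\sup_{|y|\le r}|f(t,y,0)-f(t,0,0)|$ satisfies $\E\int_0^T\varphi_r(t)dt<\infty$.
\end{itemize}
Uniformly Lipschitz generators are included. Put
$$\eta=|\xi|+\int_0^T|f(s,0,0)|ds,\qquad c=\beta+\gamma^2/2.$$
By \cite[Theorem 4.2]{BDHPS03}, if (A1)--(A3) hold and $\eta\in L^2$, then BSDE $(\xi,f)$ has a solution in ${\cal S}^2\times{\cal M}^2$. By (\ref{moments}), this solution is of class $(D_\A)$.

\begin{theorem}\label{multi}
Assume {\rm(A1)--(A3)} and $\eta\in L^\A$. Then BSDE $(\xi,f)$ has a unique solution $(Y,Z)$ of class $(D_\A)$, and
$$\sup_{\sigma\in\T}\|Y_\sigma\|\le e^{cT}\|\eta\|<\infty.$$
If $(Y',Z')$ is a solution of class $(D_\A)$ of another BSDE $(\xi',f')$, then
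\begin{equation}\label{stab}
\sup_{\sigma\in\T}\|Y_\sigma-Y'_\sigma\|\le e^{cT}\Big\||\xi-\xi'|+\int_0^T|f-f'|(s,Y'_s,Z'_s)ds\Big\|.
\end{equation}
\end{theorem}

\begin{proof}
Let $(Y,Z)$ be any solution of class $(D_\A)$. By (A1) and (A2), Proposition \ref{norm} applies with $b=\beta$ to $Y$, with $a_s=|f(s,0,0)|$. It also applies to $Y-Y'$, with $a_s=|f-f'|(s,Y'_s,Z'_s)$. This gives both estimates, and hence uniqueness.

For existence, let $\rho_n=T\wedge\inf\{t:\int_0^t|f(s,0,0)|ds\ge n\}$ and
$$\xi^n=\xi\one_{\{|\xi|<n\}},\qquad f^n(t,y,z)=f(t,y,z)-\one_{\{t>\rho_n\}}f(t,0,0).$$
Let $(Y^n,Z^n)\in{\cal S}^2\times{\cal M}^2$ solve BSDE $(\xi^n,f^n)$. For $m\ge n$, write $\delta Y=Y^m-Y^n$ and $\delta Z=Z^m-Z^n$. We have
$$|\xi^m-\xi^n|+\int_{\rho_n}^{\rho_m}|f(s,0,0)|ds\le\eta\one_{\{\eta\ge n\}}.$$
So (\ref{stab}) and Theorem \ref{ui} yield
\begin{equation}\label{cauchy}
\sup_{\sigma\in\T}\|\delta Y_\sigma\|\le\eps_n:=e^{cT}\|\eta\one_{\{\eta\ge n\}}\|\longrightarrow0.
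\end{equation}

Let $r_n=\sqrt{\eps_n}+1/n$, and take $n$ so large that $r_n>\eps_n$. Put $\sigma=T\wedge\inf\{t:|\delta Y_t|\ge r_n\}$. By (\ref{cauchy}), $|\delta Y_0|<r_n$ and
$$\PP\Big(\sup_t|\delta Y_t|\ge r_n\Big)\le\E|\delta Y_\sigma|/r_n\le\sqrt{\eps_n}.$$
On $[0,\sigma\wedge\rho_n]$, both generators equal $f$ and $|\delta Y|\le r_n$. It\^o's formula for $|\delta Y|^2$ gives
$$\E\int_0^{\sigma\wedge\rho_n}|\delta Z_s|^2ds\le r_n^2+\E\int_0^{\sigma\wedge\rho_n}\big(2\beta r_n^2+2\gamma r_n|\delta Z_s|\big)ds.$$
Hence the left side is at most $2r_n^2(1+2\beta T+2\gamma^2T)$. Moreover, $\PP(\sigma\wedge\rho_n<T)\to0$, uniformly in $m\ge n$. Thus $(Y^n,Z^n)$ is a Cauchy sequence in probability in $C([0,T])\times L^2(0,T)$. Let $(Y,Z)$ be its limit, and pass to a subsequence that converges a.s.

The stochastic integrals converge uniformly in probability. Almost surely, $\xi^n=\xi$ and $f^n=f$ for large $n$, and
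$$|f(s,Y^n_s,Z^n_s)-f(s,Y_s,Z_s)|\le\gamma|Z^n_s-Z_s|+|f(s,Y^n_s,Z_s)-f(s,Y_s,Z_s)|.$$
The last term tends to $0$. It is at most $2\gamma|Z_s|+2\varphi_r(s)$, where $r$ is a random integer bounding all the paths $Y^n$. By dominated convergence on each path, $(Y,Z)$ solves BSDE $(\xi,f)$.

Finally, Fatou's lemma in (\ref{cauchy}) gives $\sup_{\sigma\in\T}\|Y_\sigma-Y^n_\sigma\|\le\eps_n$. Since each $Y^n$ is of class $(D_\A)$, so is $Y$.
\end{proof}

Corollary \ref{cor} shows that the hypothesis $\eta\in L^\A$ is sharp already for $k=1$ and nonnegative data. By Theorem \ref{law}(i), the hypothesis holds when $\Psi_{\lambda_0}(\eta)\in L^1$. So the critical integrability of \cite{FH19} suffices for systems too, with the same $\lambda_0$ in every dimension. Our last example shows that uniqueness fails in class (D), and even if $\gamma$ is replaced by any smaller constant in the definition of $(D_\A)$.

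\begin{example}\rm
Let $k=d=1$, $\xi=0$ and $f(z)=\gamma|z|$. For $t<T$, put $\zeta_t=1/(T-t)$ and
$$Y_t=\exp\Big(\int_0^t\zeta_sdW_s-\int_0^t\big(\tfrac12\zeta_s^2+\gamma\zeta_s\big)ds\Big),\qquad Z_t=\zeta_tY_t.$$
Then $dY_t=-\gamma|Z_t|dt+Z_tdW_t$. The clock $v(t)=\int_0^t\zeta_s^2ds$ tends to infinity as $t\uparrow T$. By the law of large numbers for Brownian motion, a.s.\ $Y_t\le e^{-v(t)/4}$ for $t$ near $T$. Hence $Y_t\to0=:Y_T$ and $\int_0^TZ_t^2dt=\int_0^TY_t^2dv(t)<\infty$. So $(Y,Z)$ is a nonzero solution of BSDE $(0,f)$.

Let $|q|\le\gamma'<\gamma$. For $s<T$,
$$Y_s\le(1-s/T)^{\gamma-\gamma'}\exp\Big(\int_0^s\zeta_rdW^q_r-\frac12v(s)\Big),$$
and the exponential is a positive $\Q^q$-supermartingale. Therefore
$$\E_q[Y_\sigma\one_{\{\sigma>t\}}]\le(1-t/T)^{\gamma-\gamma'}\quad\mbox{for all }\sigma\in\T,\ t<T.$$
As $\sup_{s\le t}Y_s$ is $\Q^q$-integrable for $t<T$, the process $Y$ is of class (D) under every such $\Q^q$, and in particular under $\PP$.
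\end{example}

\end{document}
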